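\documentclass{amsart}
\usepackage{enumerate, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{sit}{}[section]
\newtheorem{remark}[sit]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[sit]{Proposition}
\newtheorem{theorem}[sit]{Theorem}
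\newtheorem{lemma}[sit]{Lemma}

\begin{document}
\title[Hochschild Cohomology of a Complete Intersection]
{The Hochschild Cohomology Ring of a Complete Intersection via Ordered Products of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buchweitz and Roberts that the Yoneda algebra of a
homological complete intersection over its enveloping algebra is the cohomology of a differential
graded Clifford algebra. One formula lifts all cocycles to the Tate resolution, and no diagonal
approximation is needed. We also derive their formula for the square of a derivation from a single
diagram.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $A$ be a commutative algebra over a commutative ring $K$ and set $A^{\ev}=A\otimes_{K}A$.
If $A$ is a homological complete intersection, then $\Ext^{\bullet}_{A^{\ev}}(A,A)$, which is Hochschild
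cohomology when $A$ is projective over $K$, is computed additively by a Koszul complex built from
the first derivatives of the defining equations. Buchweitz and Roberts \cite{BR} showed that the
product is obtained by giving this complex the {\em Clifford multiplication\/} defined by the second
derivatives.

Their proof constructs a diagonal approximation $T\to T\otimes_{A}T$ on the Tate resolution $T$, as a
morphism of differential graded (DG) algebras with divided powers. It then compares the resulting cup
product with the Yoneda product and extracts the Hessian from the formula for the diagonal. Our aim is
a proof that needs none of these steps.

The idea can be seen for $A=K[x]/(x^{3})$. With $y=1\otimes x-x\otimes 1$ one has
$A^{\ev}=A[y]/(3x^{2}y+(3x+y)y^{2})$. Besides its periodicity operator $s$, the resolution $(T,d)$
carries an operator $\tau$ of degree one with
\[
d\tau+\tau d=3x^{2}s\,,\qquad \tau^{2}=(3x+y)s\,,
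\]
whereas in the Clifford algebra $\partial t=3x^{2}s$ and $t^{2}=3xs$. So $\tau$ has exactly the right
differential, but satisfies the right relation only modulo $y$.

This is enough, in any number of variables. The differential of an {\em ordered\/} monomial in the
Clifford generators is a combination of ordered monomials, and is found without using any Clifford
relation. Substituting operators for generators in ordered monomials therefore lifts every cocycle to
a chain endomorphism of $T$. The relations enter only when such a lift is composed with a cochain
$T\to A$, and cochains are killed by $y$.

The resolution is Tate's \cite{Ta}, and operators of this shape go back to Sj\"odin \cite{Sjo}; see
Remarks \ref{rem:tate} and \ref{rem:credit}. What we add is the lifting by ordered monomials, which
works even though the generators are not cycles. The proof of the main theorem occupies Sections
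\ref{sec:tate} and \ref{sec:proof}, includes the exactness of $T$, and uses no result from \cite{BR}.
Section \ref{sec:square}, which is not needed for it, treats the other theorem announced in
\cite[Sect.~2]{BR}, on squares of derivations of arbitrary commutative algebras.

\section{Statement of Results}

\begin{sit}
\label{hyp}
Let $K$ be any commutative ring, $P=K[x_{1},\dots,x_{n}]$, and $A=P/I$ with $I=(f_{1},\dots,f_{c})$.
The hypotheses of the main theorem of \cite{BR} are the following.
\begin{enumerate}[\rm (a)]
\item $\Tor^{K}_{i}(A,A)=0$ for $i>0$.
\item The classes $\zeta_{j}$ of the $f_{j}$ form an $A$--basis of $I/I^{2}=\Tor^{P}_{1}(A,A)$, and the
canonical algebra homomorphism $\bigwedge_{A}(I/I^{2})\to\Tor^{P}(A,A)$ is bijective.
\end{enumerate}
In the terminology used there, $A$ is a {\em homological complete intersection\/} over $K$ whose conormal
module is free on the given equations. Nothing is assumed to be noetherian or flat.
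\end{sit}

\begin{sit}
For $f\in P$ and $i\leqslant k$, let $\frac{\partial^{(2)}f}{\partial x_{i}\partial x_{k}}$ be the
coefficient of $y_{i}y_{k}$ in $f(\bx+\by)$. For $i<k$ this is the usual mixed derivative. All
derivatives will be read modulo $I$. In the polynomial ring $A[\bs]=A[s_{1},\dots,s_{c}]$, with the $s_{j}$ of
degree $2$, put
\[
\ell_{i}=\sum_{j}\frac{\partial f_{j}}{\partial x_{i}}\,s_{j}\,,\qquad
q_{ik}=\sum_{j}\frac{\partial^{(2)}f_{j}}{\partial x_{i}\partial x_{k}}\,s_{j}\quad(i\leqslant k)\,.
\]
The {\em Clifford algebra\/} $C=\Cliff(q)$ of the Hessian is generated over the central ring $A[\bs]$ by
elements $t_{1},\dots,t_{n}$ of degree $1$, subject to
\begin{equation}
\label{cliff}
t_{i}^{2}=q_{ii}\,,\qquad t_{i}t_{k}+t_{k}t_{i}=q_{ik}\quad(i<k)\,.
\end{equation}
As the $\ell_{i}$ are central, the $A[\bs]$--linear graded derivation with $\partial t_{i}=\ell_{i}$
respects these relations. It makes $C$ a DG algebra.
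\end{sit}

\begin{theorem}[{\cite[Thm.~2.11]{BR}}]
\label{thm:ci}
Under the hypotheses in {\em\ref{hyp}} there is an isomorphism of graded $A$--algebras
\[
H^{\bullet}(C,\partial)\cong\Ext^{\bullet}_{A^{\ev}}(A,A)\,.
\]
If $A$ is projective over $K$, then the natural algebra homomorphism
$\Hoch^{\bullet}(A/K,A)\to\Ext^{\bullet}_{A^{\ev}}(A,A)$ is bijective, so $H^{\bullet}(C,\partial)$ is also the
Hochschild cohomology ring.
\end{theorem}

As usual, the Yoneda algebra is the cohomology of the DG algebra of endomorphisms of a projective
resolution.%
\footnote{Conventions for the product that differ by the sign $(-1)^{|u||v|}$ are matched by
$u\mapsto(-1)^{\binom{|u|}{2}}u$.}

\begin{sit}
For the second result drop (a) and (b), and let $A=P/I$ with $P$ a polynomial ring over $K$ on any
totally ordered set of variables $x_{i}$. Set $N=\Hom_{A}(I/I^{2},A)=\Hom_{P}(I,A)$. Restriction to $I$
defines $\jac\colon\Der_{K}(P,A)\to N$, whose cokernel is the Andr\'e--Quillen module $T^{1}_{A/K}$.
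Let $N'\subseteq N$ consist of those $\phi$ for which $a\otimes f\mapsto a\phi(f)$ vanishes on
\[
\Ker(A\otimes_{K}I\to A\otimes_{K}P)\cong\Tor^{K}_{1}(A,A)\,.
\]
In particular, $N'=N$ when $\Tor^{K}_{1}(A,A)=0$.
\end{sit}

\begin{theorem}[{cf.~\cite[Thm.~2.5]{BR}}]
\label{thm:square}
Let $A=P/I$ be any commutative $K$--algebra.
\begin{enumerate}[\rm(1)]
\item There is an $A$--quadratic map $q\colon\Der_{K}(A,A)\to N'\subseteq N$ given by
\[
q(D)(f)=\sum_{i\leqslant k}\frac{\partial^{(2)}f}{\partial x_{i}\partial x_{k}}D(x_{i})D(x_{k})\,.
\]
\item There is a canonical $A$--linear map $\delta\colon N'\to\Ext^{2}_{A^{\ev}}(A,A)$ whose kernel is the
image of $\jac$. Its image is thus a submodule of $T^{1}_{A/K}$, and is all of $T^{1}_{A/K}$ if
$\Tor^{K}_{1}(A,A)=0$.
\item The Yoneda square of $D\in\Der_{K}(A,A)=\Ext^{1}_{A^{\ev}}(A,A)$ is $\delta q(D)$, and it is
annihilated by $2$.
\end{enumerate}
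\end{theorem}

\begin{remark}
In \cite{BR}, part (2) is stated with $N$ in place of $N'$ and with image $T^{1}_{A/K}$, without a
condition on $\Tor^{K}_{1}(A,A)$. Some restriction is necessary. For $K=P=\ZZ$ and $A=\ZZ/p$ one has
$T^{1}_{A/K}\cong\ZZ/p$, while $A^{\ev}=A$ gives $\Ext^{2}_{A^{\ev}}(A,A)=0$. This does not affect Theorem
\ref{thm:ci}.
\end{remark}

\section{The Tate Resolution of the Multiplication Map}
\label{sec:tate}

In this section and the next we assume \ref{hyp}.

\begin{sit}
\label{coord}
Consider $Q=A\otimes_{K}P$ as an $A$--algebra through the left factor and as a $P$--algebra through the
right one. With $y_{i}=1\otimes x_{i}-x_{i}\otimes 1$ and $g_{j}=1\otimes f_{j}=f_{j}(\bx+\by)$ we have
\[
Q=A[y_{1},\dots,y_{n}]\,,\qquad R:=A^{\ev}=Q\otimes_{P}A=Q/(g_{1},\dots,g_{c})\,,
\]
and the multiplication map $\mu\colon R\to A$ sets the $y_{i}$ equal to zero. The constant term of
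$g_{j}$ vanishes in $A$, so Taylor expansion gives
\begin{equation}
\label{taylor}
g_{j}=\sum_{i}g_{ji}y_{i}\,,\qquad
g_{ji}=\frac{\partial f_{j}}{\partial x_{i}}+\sum_{k\geqslant i}h_{jik}y_{k}\,,
\end{equation}
for suitable $h_{jik}\in A[\by]$ with constant term $\frac{\partial^{(2)}f_{j}}{\partial x_{i}\partial x_{k}}$.

Let $Y=\bigwedge_{Q}(e_{1},\dots,e_{n})$, with $de_{i}=-y_{i}$, be the Koszul resolution of $A$ over $Q$, and put
$E=Y\otimes_{P}A=\bigwedge_{R}(e_{1},\dots,e_{n})$. The elements $z_{j}=\sum_{i}g_{ji}e_{i}$ of $Y$ satisfy
$dz_{j}=-g_{j}$, so they become cycles in $E$. Give $\Lambda=\bigwedge_{A}(\zeta_{1},\dots,\zeta_{c})$ the
zero differential.
\end{sit}

\begin{lemma}
\label{lem:koszul}
The map of DG $A$--algebras $\Lambda\to E$, $\zeta_{j}\mapsto z_{j}$, is a quasiisomorphism.
\end{lemma}

\begin{proof}
We use the standard description of the product on $\Tor$; see \cite{Ta} or \cite[Sect.~2]{Avr}.
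By adjoining variables to kill cycles, the Koszul complex $\bigwedge_{P}(\xi_{1},\dots,\xi_{c})$ with
$d\xi_{j}=f_{j}$ extends to a strictly graded commutative DG algebra $F$ that is a free resolution of $A$
over $P$. Then $H(A\otimes_{P}F)=\Tor^{P}(A,A)$ as algebras, and $1\otimes\xi_{j}$ represents $\zeta_{j}$.

The augmentations of $Y$ and $F$ give maps of DG $A$--algebras
\[
A\otimes_{P}F\ \longleftarrow\ Y\otimes_{P}F\ \longrightarrow\ Y\otimes_{P}A=E\,.
\]
The left one is a quasiisomorphism because $F$ is free over $P$. The right one is obtained by tensoring the
bounded free $Q$--complex $Y$ with $Q\otimes_{P}F=A\otimes_{K}F\to A\otimes_{K}A$. The latter map is a
quasiisomorphism by (a), since $F$ is also a free resolution over $K$.

The cycles $z_{j}\otimes 1+1\otimes\xi_{j}$ define a map $\Lambda\to Y\otimes_{P}F$. Its composite with
the left arrow is a quasiisomorphism by (b). Hence so is its composite with the right arrow, which is the
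map in question.
\end{proof}

\begin{sit}
Let $\Gamma$ be the free $A$--module with basis $\sigma_{\nu}$, $\nu\in\NN^{c}$, in homological degree
$2|\nu|$. Let $s_{j}$ act on $\sigma_{\nu}$ by lowering $\nu_{j}$ by one, and by zero if $\nu_{j}=0$. The
{\em Tate complex\/} is
\[
T=E\otimes_{A}\Gamma\,,\qquad d=d_{E}+\sum_{j}z_{j}s_{j}\,,
\]
where $z_{j}$ acts by left multiplication. One has $d^{2}=0$ because the $z_{j}$ are cycles of degree one
in an exterior algebra. Each $T_{m}$ is a finite free $R$--module, and $\mu$ on $T_{0}=R$ defines an
augmentation $\epsilon\colon T\to A$.
\end{sit}

\begin{proposition}
\label{prop:tate}
The map $\epsilon\colon T\to A$ is a free resolution over $R$.
\end{proposition}

\begin{proof}
Give $\Lambda\otimes_{A}\Gamma$ the differential $\sum_{j}\zeta_{j}s_{j}$, so that Lemma \ref{lem:koszul}
provides a chain map $\Lambda\otimes_{A}\Gamma\to T$. Filter both sides by $|\nu|\leqslant p$. The filtrations are
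finite in each degree, and on successive quotients the map is a sum of shifted copies of $\Lambda\to E$.
It is therefore a quasiisomorphism. Its source is the tensor product over $A$ of $c$ copies of
\[
\cdots\xrightarrow{\ 0\ }A\sigma_{2}\xrightarrow{\ 1\ }A\zeta\sigma_{1}\xrightarrow{\ 0\ }
A\sigma_{1}\xrightarrow{\ 1\ }A\zeta\sigma_{0}\xrightarrow{\ 0\ }A\sigma_{0}\,,
\]
a complex that retracts onto $A\sigma_{0}$ up to homotopy. So the inclusion $A\to T$ is a quasiisomorphism,
and $\epsilon$ is a left inverse to it.
\end{proof}

\begin{remark}
\label{rem:tate}
Proposition \ref{prop:tate} is known, and we have proved it only to be complete. The argument is in essence
Tate's \cite{Ta}; see \cite{BMR} for a converse, \cite{Wol} for the first use of this resolution in Hochschild
theory, and \cite[Sect.~7]{BR} for further history. We have no use for a multiplication on $T$, and so
divided powers do not appear.
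\end{remark}

\section{Proof of Theorem \ref{thm:ci}}
\label{sec:proof}

\begin{sit}
We work in the DG algebra $\End_{R}(T)$, graded cohomologically, with differential the graded commutator
$[d,-]$. Write $e_{i}$ for left multiplication by $e_{i}$, and $\iota_{i}$ for the contraction with
$\iota_{i}(e_{k})=\delta_{ik}$. These odd operators commute with $R[\bs]$ and satisfy
\[
e_{i}^{2}=\iota_{i}^{2}=0\,,\qquad [e_{i},e_{k}]=[\iota_{i},\iota_{k}]=0\,,\qquad
[\iota_{i},e_{k}]=\delta_{ik}\,.
\]
Put $h_{ik}=\sum_{j}h_{jik}s_{j}\in R[\bs]$, so that $h_{ik}\equiv q_{ik}$ modulo $(\by)$. By (\ref{taylor}),
\[
d=\sum_{i}(w_{i}e_{i}-y_{i}\iota_{i})\qquad\text{with}\qquad
w_{i}=\ell_{i}+\sum_{k\geqslant i}h_{ik}y_{k}\,.
\]
Hence $[d,\iota_{i}]=w_{i}$, $[d,e_{k}]=-y_{k}$, and $[d,s_{j}]=0$. It follows at once that the operators
\[
\tau_{i}=\iota_{i}+\sum_{k\geqslant i}h_{ik}e_{k}
\]
of degree one satisfy
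\begin{equation}
\label{tau}
[d,\tau_{i}]=\ell_{i}\,,\qquad \tau_{i}^{2}=h_{ii}\,,\qquad
\tau_{i}\tau_{k}+\tau_{k}\tau_{i}=h_{ik}\quad(i<k)\,.
\end{equation}

On $M=\Hom_{R}(T,A)$ the $y_{i}$ act as zero, so there $h_{ik}$ acts as $q_{ik}$. Comparing (\ref{tau}) with
(\ref{cliff}), we see that $M$ is a graded {\em right $C$--module\/} via
\[
\phi\cdot t_{i}=\phi\circ\tau_{i}\,,\qquad \phi\cdot s_{j}=\phi\circ s_{j}\,.
\]
\end{sit}

For $L=\{i_{1}<\dots<i_{p}\}$ write $t_{L}=t_{i_{1}}\cdots t_{i_{p}}$, and define $\tau_{L}$, $\iota_{L}$, $e_{L}$
in the same way.

\begin{lemma}
\label{lem:basis}
The ordered monomials $t_{L}\bs^{\nu}$ form an $A$--basis of $C$, and the map $C\to M$,
$u\mapsto\epsilon\cdot u$, is bijective.
\end{lemma}

\begin{proof}
We have $\epsilon\tau_{L}=\epsilon\iota_{L}$ by induction on $p$. Indeed, $\tau_{i_{p}}-\iota_{i_{p}}$ involves
only $e_{k}$ with $k\geqslant i_{p}$, these anticommute with $\iota_{i_{1}},\dots,\iota_{i_{p-1}}$, and
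$\epsilon e_{k}=0$. Thus the elements $\epsilon\cdot t_{L}\bs^{\nu}=\epsilon\iota_{L}\bs^{\nu}$ form, up to
signs, the $A$--basis of $M$ dual to the $R$--basis $e_{L}\sigma_{\nu}$ of $T$. Since the ordered monomials
span $C$ by (\ref{cliff}), both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ci}}]
Define an $A$--linear map
\[
\lambda\colon C\longrightarrow\End_{R}(T)\,,\qquad \lambda(t_{L}\bs^{\nu})=\tau_{L}\bs^{\nu}\,.
\]
By the definition of the module structure,
\begin{equation}
\label{action}
\phi\circ\lambda(u)=\phi\cdot u\qquad\text{for all $\phi\in M$ and $u\in C$.}
\end{equation}
The Leibniz rule and the first identity in (\ref{tau}) give
\[
\partial t_{L}=\sum_{r=1}^{p}(-1)^{r-1}t_{L\setminus\{i_{r}\}}\,\ell_{i_{r}}\,,\qquad
[d,\tau_{L}]=\sum_{r=1}^{p}(-1)^{r-1}\tau_{L\setminus\{i_{r}\}}\,\ell_{i_{r}}\,.
\]
All monomials here are still ordered and $\ell_{i}\in A[\bs]$, so $\lambda$ is a chain map.

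By Proposition \ref{prop:tate}, the cohomology of $\End_{R}(T)$ is the Yoneda algebra
$\Ext^{\bullet}_{R}(A,A)$, and composition with $\epsilon$ is a quasiisomorphism
$\epsilon_{*}\colon\End_{R}(T)\to M$. By (\ref{action}) and Lemma \ref{lem:basis}, $\epsilon_{*}\lambda$ is
bijective. Hence $\lambda$ is a quasiisomorphism.

Finally, $\lambda(1)=1$, and for cocycles $u,v\in C$ equation (\ref{action}) yields
\[
\epsilon\circ\lambda(u)\circ\lambda(v)=(\epsilon\cdot u)\cdot v=\epsilon\cdot(uv)=\epsilon\circ\lambda(uv)\,.
\]
The cocycles $\lambda(u)\lambda(v)$ and $\lambda(uv)$ thus have the same image under the quasiisomorphism
$\epsilon_{*}$, so they are cohomologous. Therefore $H(\lambda)$ is an isomorphism of algebras.

If $A$ is projective over $K$, the bar complex is a projective resolution of $A$ over $A^{\ev}$
\cite[Chap.~IX]{CE}, so the natural map from Hochschild cohomology is bijective.
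\end{proof}

\begin{remark}
\label{rem:credit}
Sj\"odin \cite{Sjo} determined the Yoneda algebra of the residue field of a local complete intersection by
means of derivations of the Tate resolution of the same shape as the $\tau_{i}$; see also
\cite[Sect.~10]{Avr}, and \cite[Sect.~5]{CL} for noetherian base rings. Dyckerhoff \cite[Sect.~5.5]{Dyc}
uses such operators on a Koszul matrix factorization. In the situations of Sj\"odin and Dyckerhoff the equations have no
linear terms. The operators are then cycles, and it suffices to multiply their classes. Here
$[d,\tau_{i}]=\ell_{i}$ is in general nonzero, and $\lambda$ takes the place of that argument. For
square-free monomial equations, Tran and Sk\"oldberg \cite{TS} lift Hochschild cocycles to chain maps by a
direct calculation.
\end{remark}

\section{Proof of Theorem \ref{thm:square}}
\label{sec:square}

Now $A=P/I$ is arbitrary. As in \ref{coord}, write $Q=A\otimes_{K}P=A[\by]$ and $R=A^{\ev}$. With $\fn=(\by)$,
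$\fa=\Ker(Q\to R)$, and $J=\Ker\mu$, there is an exact sequence of $Q$--modules
\[
\cals\colon\quad 0\longrightarrow\fa\longrightarrow\fn\longrightarrow J\longrightarrow 0\,.
\]
The ideal $\fa$ is the image of $A\otimes_{K}I=Q\otimes_{P}I$, whence $N'=\Hom_{Q}(\fa,A)$. Further,
$\Hom_{Q}(\fn,A)=\Der_{K}(P,A)$, with $\psi$ corresponding to the derivation $x_{i}\mapsto\psi(y_{i})$. By
Taylor's formula, restriction from $\fn$ to $\fa$ is the map $\jac$.

Let $\kappa\in\Ext^{1}_{R}(A,J)$ be the class of $0\to J\to R\to A\to 0$. Composition with $\kappa$ gives
isomorphisms
\[
\Hom_{R}(J,A)\cong\Ext^{1}_{R}(A,A)\,,\qquad\Ext^{1}_{R}(J,A)\cong\Ext^{2}_{R}(A,A)\,,
\]
the first because $\Hom_{R}(R,A)\to\Hom_{R}(J,A)$ is zero.

For $\phi\in N'$ the pushout $\phi_{*}\cals$ is an extension of $R$--modules, since
$\phi(\fa\fn)=\fn\phi(\fa)=0$. It splits precisely when $\phi$ extends to $\fn$. So
$\delta(\phi)=[\phi_{*}\cals]\circ\kappa$ has the properties claimed in (2).

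Given $D\in\Der_{K}(A,A)$, let $\pi\colon Q\to A[v]/(v^{3})$ be the $A$--algebra map with
$\pi(y_{i})=D(x_{i})v$. For $f\in P$, Taylor's formula reads
\[
\pi(1\otimes f)=f+D(f)\,v+q(D)(f)\,v^{2}\,,
\]
with $q(D)(f)$ given by the formula in (1). The first two terms vanish for $f\in I$, so $\pi$ induces a
commutative diagram of $Q$--modules with exact rows,
\[
\xymatrix{
0\ar[r]&\fa\ar[r]\ar[d]_{q(D)}&\fn\ar[r]\ar[d]^{\pi}&J\ar[r]\ar[d]^{\overline D}&0\\
0\ar[r]&Av^{2}\ar[r]&Av\oplus Av^{2}\ar[r]&Av\ar[r]&0\,,
}
\]
where $Av^{2}\cong A\cong Av$ and $\overline D(1\otimes a-a\otimes 1)=D(a)$. The left column shows that
$q(D)\in N'$, which proves (1), as the formula is visibly quadratic in $D$.

Divided by $v$, the bottom row is the extension $\cale\colon 0\to A\to A[v]/(v^{2})\to A\to 0$ on which
$a\otimes b\in R$ acts as $ab+aD(b)v$. This is the pushout of $0\to J\to R\to A\to 0$ along $\overline D$, so
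$[\cale]=\overline D\circ\kappa$ is the class of $D$. The diagram says that
$[\cale]\circ\overline D=[q(D)_{*}\cals]$, and therefore
\[
[\cale]\circ[\cale]=[\cale]\circ\overline D\circ\kappa=[q(D)_{*}\cals]\circ\kappa=\delta q(D)\,.
\]
Lastly, for $f\in I$ apply $D$ to the equation $\sum_{i}\frac{\partial f}{\partial x_{i}}D(x_{i})=0$ in $A$.
The result is
\[
2q(D)(f)+\sum_{i}\frac{\partial f}{\partial x_{i}}D(D(x_{i}))=0\,.
\]
Thus $2q(D)$ lies in the image of $\jac$, and $2\delta q(D)=0$. This proves (3).\qed

\begin{remark}
The map $\pi$ is an attempt to extend $1+vD$ to second order. That the cup square of $D$ is the obstruction
to doing so is a classical idea from Gerstenhaber's deformation theory \cite{Ger}.
\end{remark}

\end{document}
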